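\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{Claim}{Claim}
\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\renewcommand{\proofname}{\bf Proof}

\title{Closing Aubry sets with shallow wells.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip +4pt

\begin{abstract}
We give a short proof of Contreras' theorem that a hyperbolic Ma\~n\'e set
acquires a periodic orbit or a singularity after adding a $C^2$ small potential.
Hyperbolicity is not used, so the argument also recovers the recent closing
theorem of Du, Su and Thieullen for uniformly convex autonomous Lagrangians.
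The orbit minimizes a quotient of two integrals and the potential is explicit.
To check that the orbit is static we cut closed curves into loops and take an
average.
\end{abstract}

\maketitle
\tableofcontents

Throughout, $M$ is a compact connected riemannian manifold without boundary.
We call $L:TM\to\R$ a {\it Tonelli Lagrangian} if it is of class $C^2$ and
$\partial^2_{vv}L\ge a$ for a constant $a>0$. Curves are absolutely continuous
and their action is $A_L(\gamma)=\int L(\gamma,\dot\gamma)\,dt$.
The {\it critical value} $c(L)$ is the least $k$ such that $A_{L+k}\ge0$ on all
closed curves. Write $\Phi(x,y)$ for the infimum of $A_{L+c(L)}$ over the curves
from $x$ to $y$, of any duration. For $\gamma:\R\to M$ and $r<t$ one always has
$$
A_{L+c(L)}(\gamma|_{[r,t]})\;\ge\;\Phi(\gamma(r),\gamma(t))
\;\ge\;-\Phi(\gamma(t),\gamma(r)).
$$
The curve is {\it semi-static} if the first inequality is an equality for all
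$r<t$, and {\it static} if both are. Such curves solve the Euler-Lagrange
equation. Their velocity vectors form, respectively, the {\it Ma\~n\'e set}
$\widetilde{\mathcal N}(L)$ and the {\it Aubry set}
$\mathcal A(L)\subset\widetilde{\mathcal N}(L)$.

For a Tonelli Lagrangian $L_0$, denote by $\mathcal H^2(L_0)$ the set of
$\phi\in C^2(M,\R)$ for which $\widetilde{\mathcal N}(L_0+\phi)$ is hyperbolic
in its energy level. Denote by $\mathcal P^2(L_0)$ the set of those for which it
contains a periodic orbit or a singularity. The main theorem of
Contreras~\cite{Con14} is

\begin{MainThm}\label{A}
The $C^2$ closure of $\mathcal P^2(L_0)$ contains $\mathcal H^2(L_0)$.
\end{MainThm}

We obtain it by applying the following stronger statement to $L=L_0+\phi_0$,
with $\phi_0\in\mathcal H^2(L_0)$.

\begin{MainThm}\label{B}
For every Tonelli Lagrangian $L$ and every $\e>0$ there is $\phi\in C^2(M,\R)$
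with $\|\phi\|_{C^2}<\e$ such that $\mathcal A(L+\phi)$ contains a periodic orbit
or a singularity.
\end{MainThm}

This is the closing step in the $C^2$ version of Ma\~n\'e's conjecture~\cite{Ma}.
Making the orbit hyperbolic and persistent is a separate step, to which we add
nothing; see \cite{CI} and \cite[\S\S7--8]{DST}. In~\cite{Con14} the conjecture
for surfaces is deduced from that step, Theorem~\ref{A} and the generic
hyperbolicity proved in~\cite{CFR}.

The original proof of Theorem~\ref{A} is modelled on~\cite{Con16}. It uses Markov
partitions to show that generic hyperbolic Ma\~n\'e sets have zero entropy, and
then counts returns. Contreras~\cite{Con24} later shortened it with an idea of
Huang, Lian, Ma, Xu and Zhang~\cite{HLMXZ}. That version still needs shadowing and
the entropy estimate of Bressaud and Quas~\cite{BQ}. Without hyperbolicity,
Figalli and Rifford~\cite{FR} closed Aubry sets under a regularity assumption on a
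critical subsolution.

Theorem~\ref{B} is due to Du, Su and Thieullen~\cite{DST}, who prove the $C^2$
conjecture in every dimension, with a weaker convexity hypothesis. They start from
a closed curve of least action at a slightly supercritical level. Its energy is
not the level at which its action vanishes. They therefore deform it, by means of
a coercive second variation for curves with a variable time density. Then they
prove a comparison in finite time and build a dominated function by averaging
Lax-Oleinik evolutions.

The proof below has three points in common with~\cite{DST}: the least
supercritical action $\ell$, its use to keep the strands of a curve apart, and the
gain of a small factor from an average. Perturbing around a closed orbit whose
strands are well separated goes back to Yuan and Hunt~\cite{YH} and, for
Lagrangians, to~\cite{Con14}. The reduction to a minimal set is standard; see for
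instance~\cite{DST2}. Two steps are new. First, the orbit is chosen by minimizing
the quotient~\eqref{defs}, and it is never deformed afterwards. Second, we check
that it is static by moving arcs of a competitor and cutting it into loops.
No hyperbolic theory, entropy, coercivity of the second variation or construction
of a dominated function for the perturbed Lagrangian is required.

We quote only three general facts.
\begin{enumerate}
\item[(i)] {\it Tonelli's theorem} \cite{Mat,CIbook}. A sequence of curves with
bounded action, and durations in a compact subset of $]0,\infty[$, has a uniformly
convergent subsequence. The action is lower semicontinuous along it. Minimizers
with fixed endpoints and duration are $C^2$ solutions of the Euler-Lagrange
equation.
\item[(ii)] Static curves exist \cite{Ma,CIbook}.
\item[(iii)] {\it Bernard's theorem} \cite{Be}. If $H$ is the Hamiltonian of $L$,
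there is $u\in C^{1,1}(M,\R)$ with $H(x,d_xu)\le c(L)$ for all $x$.
\end{enumerate}

Section~\ref{S1} has the estimates for curves of small action. In
section~\ref{S2} we define the orbit and the potential and prove Theorem~\ref{B}.

\section{Loops of small action have separated strands.}\label{S1}

\subsection{Normalizations.}\label{ssnorm}

\begin{Lemma}\label{crit}
If $A_L\ge0$ on all closed curves and $A_L(\gamma)=0$ for a closed curve $\gamma$,
then the periodic extension of $\gamma$ is static.
\end{Lemma}

\begin{proof}
The hypotheses give $c(L)=0$. Completing $\gamma|_{[r,t]}$ to an iterate of
$\gamma$ shows that $A_L(\gamma|_{[r,t]})+\Phi(\gamma(t),\gamma(r))\le0$.
\end{proof}

Adding a constant to $L$ does not change $\mathcal A(L)$. So our goal is to reach
the situation of Lemma~\ref{crit} by adding to $L$ a constant and a small
potential. We may assume that $c(L)=0$ and $\e<1$.

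Take $u$ from (iii). Let $\LL:=L-du$ and $X(x):=\partial_pH(x,d_xu)$. The vector
field $X$ is Lipschitz. On $T_xM$ the function $\LL$ attains its minimum
$-H(x,d_xu)\ge0$ at $X(x)$, hence $\LL(x,v)\ge\frac a2|v-X(x)|^2$. In particular
$u(y)-u(x)\le\Phi(x,y)$. For a static curve $z$ and $r<t$ this gives
$$
A_\LL(z|_{[r,t]})=u(z(r))-u(z(t))-\Phi(z(t),z(r))\le0 .
$$
Thus $z$ is an orbit of $X$ along which $\LL$ vanishes. Let $Z$ be a minimal set
of the flow of $X$ in the closure of $z(\R)$. If $Z$ is a point or a closed orbit,
Lemma~\ref{crit} proves Theorem~\ref{B} with $\phi=0$. From now on
{\sl $Z$ contains no closed orbit and no zero of $X$.}

Choose a smooth $V\ge0$ with $V^{-1}(0)=Z$ and $\|V\|_{C^2}<\e/2$, and rename
$L+V$ as $L$. Then
\begin{equation}\label{coer}
\LL(x,v)\ge\tfrac a2\,|v-X(x)|^2+V(x),
\qquad
\LL^{-1}(0)=\widetilde Z:=\{(x,X(x)):x\in Z\}.
\end{equation}
The orbits of $X$ in $Z$ are minimizers, so $\widetilde Z$ is invariant under the
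Euler-Lagrange flow.

Replacing $L(x,v)$ by $L(x,v/\theta)$, $\theta>0$, only changes the unit of time.
It does not affect our goal, and it replaces $u$, $X$, $a$ by $u/\theta$,
$\theta X$, $a/\theta^2$. Take a chart centred at a point of $Z$ with
$X(0)=e_1:=(1,0,\dots,0)$, take $\theta$ small and dilate the chart by $1/\theta$.
In this way we may assume that there are coordinates
$x=(\tau,y)\in\R\times\R^{\dim M-1}$ in which
\begin{equation}\label{chart}
0\in Z,\qquad |X(x)-e_1|\le\tfrac14\quad\text{for }|x|\le10 .
\end{equation}

\subsection{Curves of small action.}

There are three parameters, chosen in this order: a radius $0<h\le\frac1{30}$,
fixed in~\eqref{defh}; an integer $N\ge h^{-2}$, fixed after~\eqref{norm}; and a
small $\eta>0$. The constants $C$, $C_1$, $C_2$ depend on none of them. We write
$o(1)$ for quantities which tend to $0$ as $\eta\to0$, with $h$ and $N$ fixed,
uniformly over the curves considered. All statements are meant for $\eta$ small
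enough.

A {\it loop} is a closed curve $\sigma:\R/T\mathbb Z\to M$ with $T\ge1$. Put
$$
A:=A_{\LL+\eta},\qquad
\ell:=\inf\{A(\sigma):\sigma\text{ is a loop}\},\qquad
\delta:=\sqrt{h\ell}.
$$
The integrand of $A$ is at least $\eta$, and $A=A_{L+\eta}$ on closed curves.
An orbit in $Z$ is recurrent. Closing it with a short unit speed geodesic gives
loops with $A_\LL$ arbitrarily small. Therefore $\eta\le\ell=o(1)$.

Let $B:=\{|x|\le2h\}$. Fix a smooth $b:M\to[0,1]$, supported in $B$ and equal to
$1$ on $\{|x|\le h\}$. Let $m$ be the maximum of $\int_{-1}^1b(z(t))\,dt$ over the
orbits $z$ of $X$ in $Z$. By~\eqref{chart},
\begin{equation}\label{m}
\tfrac85\,h\le m\le6h .
\end{equation}

\begin{Lemma}\label{small}\quad
\begin{enumerate}
\item[(a)] If an arc $x$ of duration at most $2$ has $A(x)=o(1)$, then
$\int b(x)\,dt\le m+o(1)$.
\item[(b)] If a loop $\sigma$ has $A(\sigma)=o(1)$, then there are $3N$ disjoint
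closed time intervals of length $2$, on each of which
$\int b(\sigma)\,dt\ge m-o(1)$.
\item[(c)] Let $x:\R\to M$ solve $\frac d{dt}\partial_vL=\partial_xL+\zeta(t)$
with $\sup|\zeta|=o(1)$. Suppose that $x(t)\in B$ and $A(x|_{[t-1,t+1]})=o(1)$.
Then $|\dot x-e_1|\le\frac13$ on $[t-5,t+5]$. In particular $x(r)\notin B$ for
$6h<|r-t|\le5$.
\end{enumerate}
\end{Lemma}

\begin{proof}
It is enough to argue along subsequences of an arbitrary sequence of such curves,
with $\eta\to0$. By~\eqref{coer} and the Arzel\`a-Ascoli theorem, curves whose
action on a bounded interval tends to $0$ subconverge there, uniformly, to an
orbit of $X$ in $Z$. This proves (a).

In (b), the periodic extensions of the loops subconverge locally uniformly to an
orbit $z$ in $Z$. Their periods tend to infinity, because $z$ is not periodic.
Since $Z$ is minimal, for any $m'<m$ there are $3N$ disjoint closed intervals of
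length $2$ on which $\int b(z)\,dt>m'$. The same intervals serve for the loops far
along the subsequence.

In (c), there is a time in $[t-1,t+1]$ at which $\LL(x,\dot x)=o(1)$, so that
$(x,\dot x)$ is at distance $o(1)$ from $\widetilde Z$. After the Legendre
transform the equation is given by the $C^1$ Hamiltonian vector field plus a term
$o(1)$. By Gronwall's inequality the distance to the invariant set $\widetilde Z$
is $o(1)$ on all of $[t-5,t+5]$. Now use~\eqref{chart}.
\end{proof}

\subsection{Crossings.}

\begin{Definition}
A {\it crossing} is an arc $x:[t-1,t+1]\to M$ such that
$$
x(t)\in B,\qquad |\dot x-e_1|\le\tfrac13,\qquad A(x)\le2\ell,
$$
and which solves the Euler-Lagrange equation of $L-f$ for some potential $f$ with
$0\le f\le\delta^2$ and $\|f\|_{C^2}\le1$.
\end{Definition}

Along a crossing $\frac23\le\dot\tau\le\frac43$. So it traverses the whole slab
$\{|\tau|\le2h\}$, and lies in this slab only at times in $[t-6h,t+6h]$. Its image
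is the graph of a $C^2$ function $y(\tau)$. We have $|y'|\le1$ and, by the
Euler-Lagrange equation, $|y''|\le C$.

Fix a smooth $\chi:\R\to[0,1]$, supported in $]-1,1[$ and equal to $1$ on
$[-\frac12,\frac12]$. To {\it move the crossing by} a vector $\xi$, $|\xi|\le1$,
is to replace it by
$$
\tilde x(r):=x(r)+\chi(r-t)\,\xi .
$$

\begin{Lemma}\label{cross}
There are $C_1,C_2\ge1$ with the following properties.
\begin{enumerate}
\item[(a)] If the graphs of two crossings satisfy $|y_1-y_2|\le\delta$ at one
point of $[-2h,2h]$, then $|y_1-y_2|\le C_1\delta$ on all of $[-2h,2h]$.
\item[(b)] If a crossing $x$ with potential $f$ is moved by $\xi$, then
$$
A_{L-f}(\tilde x)\le A_{L-f}(x)+C_2|\xi|^2 .
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Shift the time of each crossing so that $x_1(0)$ and $x_2(0)$ lie over the
given point. By~\eqref{coer} and the Cauchy-Schwarz inequality,
$$
\int_{-6h}^{6h}|\dot x_j-X(x_j)|\,dt\le C\sqrt{h\ell}=C\delta,\qquad j=1,2.
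$$
Since $X$ is Lipschitz, Gronwall's inequality gives $|x_1-x_2|\le C\delta$ on
$[-6h,6h]$. During this time $x_1$ traverses the slab, and $|y_2'|\le1$.

(b) Apply Taylor's formula to $L-f$. The first variation vanishes by the
Euler-Lagrange equation. The second derivatives are bounded by $C$ on the compact
set involved.
\end{proof}

We now fix
\begin{equation}\label{defh}
h:=(30\,C_1^2C_2)^{-1}.
\end{equation}

\begin{Lemma}\label{count}
Suppose that a loop $\sigma$ contains $n$ crossings, on disjoint time intervals,
with graphs $y_1,\dots,y_n$. If there is a point $(\tau,y)$ with $|\tau|\le2h$ and
$|y_j(\tau)-y|\le2C_1\delta$ for all $j$, then
$$
n\le\tfrac54\,A(\sigma)/\ell .
$$
In particular $n\le1$ if $A(\sigma)\le\frac32\ell$.
\end{Lemma}

\begin{proof}
Move the $j$-th crossing by $(0,y-y_j(\tau))$. By Lemma~\ref{cross}(b) and
$0\le f\le\delta^2$, each move increases $A$ by at most
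$(4C_1^2C_2+2)\,\delta^2\le\ell/5$. The new curve passes through $(\tau,y)$ at $n$
times which are at least $1$ apart. Cutting it there gives $n$ loops, so
$n\ell\le A(\sigma)+n\ell/5$.
\end{proof}

\section{Shallow wells close the Aubry set.}\label{S2}

\noindent{\bf Idea of the proof.}
The proof of Lemma~\ref{count} shows that each return close to a given point costs
about $\ell$. This suggests that a potential well of width $\delta$, which refunds
$\ell$ at each passage, creates no closed curve of negative action. The $C^2$ norm
of such a well is bounded, but not small. However, having no closed curve of
negative action is a convex condition on the potential. The average of $N$ wells
with disjoint supports, placed along one optimal loop, still refunds $\ell$ to
that loop, and its norm is $N$ times smaller. The difficulty is that a potential
changes the optimal loop, if only in its speed. For this reason we include the
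refund in the problem that selects the loop.

\subsection{The periodic orbit.}

For a loop $\sigma$ let
$$
R(\sigma):=\max_E\int_Eb(\sigma(t))\,dt\;\le\;2N,
$$
where $E$ runs over the unions of $N$ closed time intervals of length at most $2$.
Define
\begin{equation}\label{defs}
s:=\inf\Big\{\frac{A(\sigma)}{R(\sigma)}:\ \sigma\text{ is a loop with }
R(\sigma)>0\Big\}.
\end{equation}
Thus $A\ge sR$ on all loops.

\begin{Proposition}\label{orbit}
We have $Nms=(1+o(1))\,\ell$. In particular, by~\eqref{m},
\begin{equation}\label{sbound}
\frac{\ell}{7Nh}\le s\le\frac{\ell}{Nh}\le\delta^2 .
\end{equation}
There is a loop $\gamma$ containing crossings $\gamma_1,\dots,\gamma_N$, on
disjoint time intervals, such that
\begin{equation}\label{refund}
A(\gamma)=s\sum_{i=1}^N\int b(\gamma_i)\,dt,
\qquad
\int b(\gamma_i)\,dt=m+o(1).
\end{equation}
Their graphs $g_1,\dots,g_N$ satisfy
\begin{equation}\label{gap}
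|g_i-g_j|>2C_1\delta\quad\text{on }[-2h,2h],\qquad i\ne j.
\end{equation}
\end{Proposition}

\begin{proof}
By Lemma~\ref{small}(a),(b), loops with $A=o(1)$ have $R=Nm+o(1)$. Testing
\eqref{defs} on loops with action close to $\ell$ gives $Nms\le(1+o(1))\,\ell$.

Along a minimizing sequence for~\eqref{defs} the action is bounded, because
$R\le2N$. So are the periods, which are at most $A/\eta$. Pass to a subsequence on
which the loops and the endpoints of their $N$ intervals converge. Tonelli's
theorem gives a loop $\gamma$ and a set $E$ with
$$
A(\gamma)=sR(\gamma)=s\int_Eb(\gamma)\,dt .
$$
Since $A(\gamma)\le2Ns=o(1)$, we have $R(\gamma)=Nm+o(1)$. Hence
$$
\ell\le A(\gamma)=(1+o(1))\,Nms\le(1+o(1))\,\ell .
$$
This proves the first assertion and shows that $A(\gamma)\le\frac32\ell$.

Among loops $\sigma$ of the same period, $\gamma$ minimizes the nonnegative
functional $A(\sigma)-s\int_Eb(\sigma)\,dt$. By (i) it is piecewise $C^2$. The
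first variation shows that $\partial_vL(\gamma,\dot\gamma)$ is continuous and that
\begin{equation}\label{EL}
\tfrac d{dt}\partial_vL=\partial_xL-s\,\mathbf 1_E(t)\,db .
\end{equation}
By Lemma~\ref{small}(c), $\gamma^{-1}(B)$ splits into clusters of diameter at most
$6h$, more than $5$ apart. Each interval of $E$ meets at most one cluster. By
Lemma~\ref{small}(a) each cluster contributes at most $m+o(1)$ to
$\int b(\gamma)\,dt$. As $\int_Eb(\gamma)\,dt=Nm+o(1)$, the set $E$ meets exactly
$N$ clusters, and each of them contributes $m+o(1)$.

Pick a time $t_i$ in each of these clusters and replace $E$ by
$\bigcup_i[t_i-1,t_i+1]$. This does not decrease $\int_Eb(\gamma)\,dt$. So the new
$E$ also realizes $R(\gamma)$, and \eqref{EL} holds for it. Therefore the arcs
$\gamma_i:=\gamma|_{[t_i-1,t_i+1]}$ are crossings, with $f=sb$, and
\eqref{refund} holds. Finally, \eqref{gap} follows from Lemma~\ref{count}, since
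$A(\gamma)\le\frac32\ell$.
\end{proof}

\subsection{The potential.}

Let $\beta(q):=\max\{1-q,0\}^3$, a $C^2$ function. Define $\psi=0$ outside $B$ and
\begin{equation}\label{psi}
\psi(\tau,y):=s\,b(\tau,y)\sum_{i=1}^N
\beta\Big(\frac{|y-g_i(\tau)|^2}{\delta^2}\Big)\qquad\text{on }B.
\end{equation}
By~\eqref{gap} the $N$ terms have disjoint supports. Hence
$0\le\psi\le sb\le\delta^2$, and $\psi=sb$ along each $\gamma_i$. On the support
of the $i$-th term, the first derivatives of $|y-g_i(\tau)|^2$ are bounded by
$C\delta$ and the second ones by $C$. Using~\eqref{sbound} we get
\begin{equation}\label{norm}
\|\psi\|_{C^1}=o(1),\qquad
\|\psi\|_{C^2}\le\frac{Cs}{\delta^2}+o(1)\le\frac{C}{Nh^2}+o(1).
\end{equation}
Fix $N\ge h^{-2}$ so that $C/(Nh^2)<\e/4$. Then $\|\psi\|_{C^2}<\e/2$.

Write $A^*:=A_{L+\eta-\psi}$. By~\eqref{refund},
\begin{equation}\label{zero}
A^*(\gamma)\le0 .
\end{equation}

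\subsection{Cutting and averaging.}

\begin{Proposition}\label{pos}
$A^*\ge0$ on all closed curves.
\end{Proposition}

\begin{proof}
Passing to an iterate, it is enough to consider periods $S\ge10$. By Tonelli's
theorem, it is enough to consider a curve $x$ which minimizes $A^*$ among the
closed curves of period $S$. It is a periodic solution of the Euler-Lagrange
equation of $L-\psi$.

\smallskip
{\it Step 1.} {\sl Visits to the wells.}

Choose a maximal set of times $t\in\R/S\mathbb Z$, at mutual distance at least
$1$, with $\psi(x(t))>0$. Call them {\it visits}. The intervals $I_t:=[t-1,t+1]$
cover $\{\psi\circ x>0\}$, and almost every time lies in at most two of them.
A visit is {\it tame} if $A(x|_{I_t})\le2\ell$, and {\it wild} otherwise.

Let $t$ be tame. By \eqref{norm} and Lemma~\ref{small}(c), the arc $x|_{I_t}$ is a
crossing, with $f=\psi$, and all other visits are at distance more than $5$ from
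$t$. Let $y_t$ be its graph. We say that $t$ has {\it type} $i$ if the $i$-th term
of~\eqref{psi} is positive at $x(t)$. In that case Lemma~\ref{cross}(a) gives
\begin{equation}\label{near}
|y_t-g_i|\le C_1\delta\quad\text{on }[-2h,2h].
\end{equation}
By~\eqref{gap}, the other terms of~\eqref{psi} vanish along $x|_{I_t}$.

Let $W$ be the number of wild visits and $\mathcal V_i$ the set of tame visits of
type $i$. Put
$$
n_i:=\#\mathcal V_i,\qquad
K_i:=\sum_{t\in\mathcal V_i}\int_{I_t}(sb-\psi)(x(r))\,dr\ge0,
$$
and $n:=\sum_in_i$, $K:=\sum_iK_i$. We shall prove that for every $i$,
\begin{equation}\label{main}
A^*(x)+\tfrac N2K_i\;\ge\;\lambda\,(Nn_i-n)+K-K_i,
\qquad\text{where }\lambda:=\tfrac{19}{20}\,ms.
\end{equation}
When these $N$ inequalities are added, the terms with $\lambda$ cancel. What
remains is $NA^*(x)\ge(\frac N2-1)K\ge0$, which proves the proposition.
From now on $i$ is fixed.

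\smallskip
{\it Step 2.} {\sl Moving the visits of type $i$ to one point.}

Let $\tau_i$ minimize $\sum_{t\in\mathcal V_i}|y_t-g_i|^2$ on $[-2h,2h]$. For each
$t\in\mathcal V_i$ move the crossing $x|_{I_t}$ by
$\xi_t:=(0,\,g_i(\tau_i)-y_t(\tau_i))$, so that it passes through
$p:=(\tau_i,g_i(\tau_i))$. Call the resulting closed curve $\tilde x$.

To estimate the cost, let
$b_i(\tau):=\min\{b(\tau,y):|y-g_i(\tau)|\le C_1\delta\}$.
By \eqref{refund} and \eqref{m}, $\int b_i\,d\tau\ge\frac23m-o(1)\ge h$. Also
$1-\beta(q)\ge q/C_1^2$ for $0\le q\le C_1^2$. Using \eqref{near},
$\dot\tau\le\frac43$ and then \eqref{sbound},
$$
K_i\ge\frac{3s}{4C_1^2\delta^2}\int_{-2h}^{2h}b_i
\sum_{t\in\mathcal V_i}|y_t-g_i|^2\,d\tau
\ge\frac{3s}{4C_1^2\,\ell}\sum_{t\in\mathcal V_i}|\xi_t|^2
\ge\frac{1}{10\,C_1^2Nh}\sum_{t\in\mathcal V_i}|\xi_t|^2 .
$$
By Lemma~\ref{cross}(b) and the choice~\eqref{defh} of $h$,
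\begin{equation}\label{cost}
A^*(\tilde x)\le A^*(x)+C_2\sum_{t\in\mathcal V_i}|\xi_t|^2
\le A^*(x)+\tfrac N2K_i .
\end{equation}

Let $F$ be the union of the intervals $[t-\frac12,t+\frac12]$ over all tame
visits. The moves do not change the coordinate $\tau$. So if $t$ is tame, both $x$
and $\tilde x$ are outside $B$ on $I_t\setminus F$. Hence, outside $F$, the
function $\psi\circ\tilde x$ vanishes except on the wild intervals, where it is at
most $s$. The crossings of types other than $i$ have not been moved. Therefore
\begin{equation}\label{gain}
\int\psi(\tilde x)\,dr\le s\int_Fb(\tilde x)\,dr-(K-K_i)+2sW .
\end{equation}

\smallskip
{\it Step 3.} {\sl Cutting at that point.}

Cut $\tilde x$ into $n_i$ loops, at the times when the moved crossings pass
through $p$. If $n_i=0$, keep $\tilde x=x$ as a single loop. Each interval $I_t$
with $t\notin\mathcal V_i$ lies, unchanged, in one of the loops.

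Let $\sigma$ be one of these loops. Denote by $w$ the number of its wild visits
and by $k$ the number of its tame visits, where the two half crossings joined at
$p$ count as one visit of type $i$. The part $F_\sigma$ of $F$ which belongs to
$\sigma$ consists of $k$ intervals of length at most $2$.

\begin{Claim}
$\displaystyle A(\sigma)\ge s\int_{F_\sigma}b(\sigma)\,dr+2sw+\lambda\,(N-k)$.
\end{Claim}

Suppose first that $A(\sigma)\le\frac32\ell$. Then $w=0$. Type $i$ occurs at most
once in $\sigma$ by construction. Every other type occurs at most once by
\eqref{near} and Lemma~\ref{count}. So $k\le N$. The set $F_\sigma$ meets at most
$2k$ of the $3N$ intervals given by Lemma~\ref{small}(b). Adding $N-k$ of the
others to $F_\sigma$ we obtain
$$
R(\sigma)\ge\int_{F_\sigma}b(\sigma)\,dr+\tfrac{19}{20}\,m\,(N-k).
$$
The claim follows because $A(\sigma)\ge sR(\sigma)$.

Suppose now that $A(\sigma)>\frac32\ell$. The wild intervals overlap at most
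twice, so $w\le A(\sigma)/\ell$. Counting each type as before gives
$k\le\frac54NA(\sigma)/\ell$. Each interval of $F_\sigma$ has action $o(1)$, since
the $\xi_t$ are $o(1)$. By Lemma~\ref{small}(a) it contributes at most
$\frac{21}{20}m$ to the integral of $b$. Recall that $Nms=(1+o(1))\,\ell$ and
$s\le h\ell$. The right hand side of the claim is thus at most
$$
\lambda N+\tfrac1{10}\,ms\,k+2sw
\le\ell+\big(\tfrac18+o(1)+2h\big)A(\sigma)
\le\tfrac23A(\sigma)+\tfrac13A(\sigma).
$$
This proves the claim. \hfill$\triangle$

Add the claim over the loops. There are at least $n_i$ of them, the numbers $k$
add up to $n$, and the numbers $w$ add up to $W$. So
$$
A(\tilde x)\ge s\int_Fb(\tilde x)\,dr+2sW+\lambda\,(Nn_i-n).
$$
Subtracting~\eqref{gain} gives $A^*(\tilde x)\ge\lambda(Nn_i-n)+K-K_i$. Together
with~\eqref{cost}, this is~\eqref{main}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{B}]
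Fix $\eta$ small enough for all of the above. By \eqref{zero} and
Proposition~\ref{pos}, the Lagrangian $L+\eta-\psi$ has nonnegative action on all
closed curves and zero action on $\gamma$. This remains true in the original unit
of time, with $\gamma$ reparametrized linearly. By Lemma~\ref{crit}, $\gamma$ is
static. Recall that $V$ was absorbed into $L$ in~\S\ref{ssnorm}. For the original
Lagrangian, the potential $\phi:=V-\psi$ has $\|\phi\|_{C^2}<\e$, and
$(\gamma,\dot\gamma)$ is a periodic orbit in $\mathcal A(L+\phi)$.
\end{proof}

\end{document}
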